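\documentclass[a4paper,11pt]{scrreprt}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\sphere}{\mathbb S}\newcommand{\T}{\mathsf T}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{maintheorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\begin{document}
\title{Torus manifolds and isotropy-maximal actions of almost nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Bott conjecture, as extended by Grove, predicts that a closed, simply connected manifold of almost nonnegative sectional curvature is rationally elliptic. We prove this in every dimension for torus manifolds with invariant metrics. More generally, we show that such a manifold with an isometric, isotropy-maximal torus action is equivariantly homeomorphic to the quotient of a product of spheres by a free linear torus action.

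The main tool is a handle estimate for the orbit space. It rests on the concavity of the distance to a fixed point set of codimension two, which underlies Spindeler's disk bundle theorem in nonnegative curvature, and it is not affected by collapse. As an application we obtain the maximal symmetry rank conjecture for isotropy-maximal actions in almost nonnegative curvature.
\end{abstract}

\addchap{Introduction}
A conjecture attributed to Bott states that a closed, simply connected manifold $M$ of nonnegative curvature is \textit{rationally elliptic}, that is, $\pi_*(M)\otimes\QQ$ is finite dimensional. Grove proposed that the same holds if $M$ is only \textit{almost nonnegatively curved}, which means that for every $\epsilon>0$ there is a metric with
\begin{align}\label{ansc}
\sec\cdot\diam(M)^2\geq-\epsilon .\tag{$*$}
\end{align}
Much of the evidence comes from manifolds with symmetries. For instance, Grove, Wilking and Yeager \cite{GWY} confirmed the extended conjecture in cohomogeneity two.

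A natural test class of unbounded cohomogeneity is formed by the \textit{torus manifolds}: closed, orientable $2n$-manifolds with an effective action of an $n$-torus that has a fixed point. They include all smooth compact toric varieties. More generally, an effective action of a torus $\T$ on $M$ is called \textit{isotropy-maximal} if some isotropy group has dimension $\dim M/\T$.

In nonnegative curvature these manifolds are understood. Extending work of Grove and Searle \cite{GS}, Spindeler \cite{Spi} showed that a fixed point homogeneous manifold is a union of two disk bundles, and deduced that simply connected torus manifolds are rationally elliptic. Using his decomposition, Wiemeler \cite{Wie15} classified them, and Escher and Searle \cite{ES} treated isotropy-maximal actions. See also \cite{DES}.

Much less is known in almost nonnegative curvature. Harvey and Searle \cite{HS} settled dimension four, and Bartel \cite{Bar} recently studied maximal symmetry rank in low dimensions. In arbitrary dimension, the results of \cite{ES} apply to torus manifolds whose orbit space is nonnegatively curved, and Wiemeler \cite{Wie26} obtained restrictions on the fundamental group. To our knowledge rational ellipticity has remained open. Our first theorem proves it, together with a classification.

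\begin{maintheorem}\label{main}
For every $n$ there is $\epsilon=\epsilon(n)>0$ with the following property. Let $M$ be a closed, simply connected Riemannian $n$-manifold satisfying \eqref{ansc}, with an isometric, isotropy-maximal action of a torus $\T$. Then $M$ is equivariantly homeomorphic to
$$(\sphere^{n_1}\times\dots\times\sphere^{n_l})/\mathsf K,\qquad n_i\geq3 .$$
Here $\mathsf K$ is a freely acting subtorus of the standard maximal torus $\T^m$ of the product, and $\T$ acts as $\T^m/\mathsf K$.
\end{maintheorem}

\begin{corollary*}
A simply connected torus manifold that is almost nonnegatively curved through invariant metrics is rationally elliptic.
\end{corollary*}

We also show that $\dim\T\leq2n/3$, and that the classification holds up to equivariant diffeomorphism if $\dim\T=\lfloor2n/3\rfloor$ (corollary \ref{rank}). Invariance of the metric is essential to our arguments.

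The key idea in \cite{Spi} is that a fixed point set of codimension two projects to a boundary face of the orbit space, the distance to which is concave. This permits a soul construction. Under \eqref{ansc} the soul construction is not available: the set of maximal distance need not be convex, and the manifolds may collapse as $\epsilon\to0$. We therefore use the distance functions $f_1,\dots,f_m$ to all boundary faces at once. Their gradients make almost nonacute angles with each other. This forces $\sum\log f_j$ to be strictly concave in at least $m/2$ directions, at every scale, and gives our second theorem.

\begin{maintheorem}\label{handles}
Let a torus $\T$ act isometrically and locally standardly on a closed, connected, orientable $n$-manifold $M$ that satisfies \eqref{ansc} with $\epsilon=\epsilon(n)$. If $M/\T$ has dimension $c$ and $m\geq1$ facets, then $m\leq2c$, and $M/\T$ is a handlebody with handles of index at most $c-m/2$.
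\end{maintheorem}

For an isotropy-maximal action we have $m\geq c$, so the homology of $M/\T$ vanishes above the middle dimension. Duality removes the homology below it. In the middle dimension we move cycles off themselves by giving the $f_j$ different weights.

Chapter 1 contains background material. Theorem \ref{handles} is proven in chapter 2 and theorem \ref{main} in chapter 3.

\chapter{Background from torus actions and comparison geometry}
Manifolds are connected and torus actions are effective, unless they are induced on a submanifold. In that case we divide by the kernel without further mention.

\section{Torus actions and their orbit spaces}\label{basics}
Let $\T$ act isometrically on a closed manifold $M$. We write $Q=M/\T$ and $c=\dim Q$. Vectors and geodesics orthogonal to the orbits are called \textit{horizontal}. The isotropy group $\T_x$ acts faithfully on the normal space $\nu_x$ of the orbit through $x$. If its identity component $\T_x^0$ has dimension $r$, then $\dim\nu_x=c+r$ and $\nu_x=\nu_x^0\oplus\CC^s$, where $\nu^0_x$ is the subspace fixed by $\T_x^0$. Thus
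\begin{align}\label{count}
r\leq s,\qquad 2s\leq c+r .
\end{align}
In particular $s\leq c$, and $s=c$ holds if and only if $r=c$. In this case the orbit is called \textit{minimal}.

We call the action \textit{rationally standard} at $x$ if $r=s$. Then $\T_x=\T_x^0\times A$, where $\T_x^0$ acts on $\CC^s$ in the standard way and the finite group $A$ acts trivially on $\CC^s$. The action is \textit{locally standard} if at all points $r=s$ and $A$ is trivial.

A \textit{characteristic submanifold} is a component of codimension two of the fixed point set of a circle in $\T$. We denote them by $M_1,\dots,M_m$ and the circles by $\mathsf S_1,\dots,\mathsf S_m$, and we set $M^\circ=M\setminus\bigcup M_j$ and $Q^\circ=M^\circ/\T$. Each $M_j$ is totally geodesic, and it is orientable if $M$ is. The torus $\T/\mathsf S_j$ acts effectively on $M_j$ with cohomogeneity $c-1$. A minimal orbit lies in exactly $c$ characteristic submanifolds.

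Suppose that $M$ is orientable and the action is rationally standard everywhere. Then $Q$ is an orientable orbifold with corners, locally of the form $[0,\infty)^r\times\RR^{c-r}/A$, with interior $Q^\circ$. So Lefschetz duality holds for $(Q,\partial Q)$ with rational coefficients. The \textit{facets} of $Q$ are the sets $M_j/\T$. Its \textit{faces} are $Q$ itself and the components of intersections of facets. The preimage $M_F$ of a face $F$ is a fixed point component of a subtorus. At a vertex the subsets of the $c$ edges correspond bijectively to the faces through that vertex.

Let $\Delta^k=\sphere^{2k+1}/\T^{k+1}$ for $k\geq1$ and $\Sigma^k=\sphere^{2k}/\T^k$ for $k\geq2$. These have $k+1$ and $k$ facets, respectively. We call a product of such spaces a \textit{model polytope}. A model polytope of dimension $d$ is a regular cell complex homeomorphic to a disk, with at most $2^d$ vertices.

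\section{The diameter of a fixed point set}
To argue by induction we need that \eqref{ansc} passes to fixed point components. The following lemma is proven with Gromov's method of critical points at separated scales \cite{Gro}. Related bounds for extremal subsets of Alexandrov spaces are due to Fujioka \cite{Fuj}.

\begin{lemma}\label{diameter}
Let $M^n$ be closed with $\sec\geq-1$ and $\diam M\leq1$. Let $N$ be a fixed point component of a compact group $\mathsf H$ of isometries. Then the intrinsic diameter of $N$ is at most a constant $C(n)$.
\end{lemma}
\begin{proof}
Denote the intrinsic metric by $d_N$. Call $q\neq p$ \textit{almost critical} for $p$ if for every unit vector $w\in T_qM$ some minimal geodesic from $q$ to $p$ has an initial vector $\xi$ with $\langle\xi,w\rangle\geq-1/10$. We make two observations.

(a) Given $p,y\in N$, let $y'\in N$ minimize $d(p,\cdot)+d_N(y,\cdot)/10$. Then $d(p,y')\leq d(p,y)$ and $d_N(y,y')\leq10\,d(p,y)$. If $y'\neq p$, then $y'$ is almost critical for $p$. Indeed, by first variation the initial vector $\xi$ of a minimal geodesic from $y'$ to $p$ has a component of length at most $1/10$ tangent to $N$. This component is the average of the $\mathsf H$-orbit of $\xi$, and that orbit consists of such initial vectors.

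(b) Let $q$ be almost critical for $p$ and suppose that $a=d(p,q)\leq0.06\,b$, where $b=d(p,q')$. Let $\theta$ be the angle at $p$ between minimal geodesics to $q$ and $q'$, and let $e=d(q,q')$. Toponogov's theorem at $q$ and at $p$ gives
\begin{align*}
\cosh b&\leq\cosh a\cosh e+\tfrac1{10}\sinh a\sinh e,\\
\cosh e&\leq\cosh a\cosh b-\sinh a\sinh b\cos\theta .
\end{align*}
With $e\leq a+b$ and $t=\tanh a/\tanh b<0.08$ we get $\cos\theta\leq t+(1+t)/10<1/2$. Hence there is $s=s(n)$ such that no $s$ almost critical points for $p$ have distances to $p$ that decrease successively by a factor of at most $0.06$.

A \textit{cluster} $(Y,p,r)$ consists of a point $p\in N$ and a finite set $Y\subset N\cap\overline B_r(p)$ with at least two elements. It is \textit{reducible} if for some $p'\in N$ with $d(p,p')\leq2r$ each point of $Y$ can be moved into $N\cap\overline B_{r/2}(p')$ over a $d_N$-distance of at most $30r$. Reducing it means replacing it by the resulting cluster $(Y',p',r/2)$. By volume comparison there is an integer $k=k(n)$ such that a cluster with $r\leq1$ and $|Y|\geq2k$ contains a subcluster $(Y',p',r/100)$ with $p'\in Y$ and $|Y'|\geq|Y|/k$.

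Assume that $N$ contains $2k^s$ points with mutual $d_N$-distances at least $200$. They form a cluster with $r=1$. Reduce it as long as possible, pass to a subcluster, reduce again, and so on. The radius is at least halved in each step, so no point is moved by more than $60$ in total. The points therefore stay $80$ apart in $d_N$. Since $N$ is a compact submanifold, the radii are bounded below and every round of reductions ends.

We obtain irreducible clusters $(Y_i,p_i,r_i)$, $1\leq i\leq s$, with $r_{i+1}\leq r_i/100$ and $d(p_i,p_{i+1})\leq1.04\,r_i$. So $p=p_s$ satisfies $d(p,p_i)\leq2r_i$ for all $i$. Apply (a) to $p$ and the points of $Y_i$. By irreducibility one of the resulting points $y'$ satisfies $r_i/2<d(p,y')\leq3r_i$. These $s$ points contradict (b).
\end{proof}

Thus, if $M$ satisfies \eqref{ansc} with $\epsilon\leq1$, then $N$ satisfies it with $C(n)^2\epsilon$.

\section{Vectors with nonacute angles}
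\begin{lemma}\label{vectors}
For every $c$ there is $\delta>0$ with the following property. Let $\mu_1,\dots,\mu_m$, $m\geq1$, be probability measures on the unit sphere of $\RR^c$, with barycenters $\bar a_j$, and let $L\subset\RR^c$ be a subspace. Assume that
\begin{itemize}
\item[(i)] $\langle a,b\rangle\leq\delta$ whenever $a\in\operatorname{supp}\mu_j$, $b\in\operatorname{supp}\mu_k$ and $j\neq k$,
\item[(ii)] $\int\langle a,w\rangle^2d\mu_j(a)\leq\delta|w|^2$ for all $w\in L$ and all $j$.
\end{itemize}
Then $m\leq2(c-\dim L)$. If equality holds, then $\langle\bar a_1,\bar a_k\rangle\leq-0.9$ for some $k\neq1$.
\end{lemma}
\begin{proof}
For $\delta\leq1/2$ the number $m$ is bounded in terms of $c$. By weak compactness it is enough to treat $\delta=0$ and to find $k$ with $\langle\bar a_1,\bar a_k\rangle=-1$ in the case of equality. The supports then lie in $L^\perp$. It is classical that $\RR^d$ contains at most $2d$ unit vectors with pairwise nonpositive inner products, and that $2d$ such vectors are $\pm e_1,\dots,\pm e_d$ for an orthonormal basis. Apply this to one point from each support. In the case of equality each of these points is determined by the others, so the $\mu_j$ are point masses in antipodal pairs.
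\end{proof}

\section{Orbit spaces with small two dimensional faces}
The next lemma adapts the covering argument of Goertsches and Wiemeler \cite{GoW}; compare also \cite[section 4]{Wie15}. By the \textit{order complex} of $\partial Q$ we mean the simplicial complex whose simplices are the chains of proper faces of $Q$.

\begin{lemma}\label{develop}
Let the action on the closed, orientable manifold $M$ be rationally standard, with $c\geq3$. Assume that $\partial Q$ is nonempty and connected, that every proper face is rationally acyclic and contains a vertex, and that every $2$-face has at most four edges. Then there are a model polytope $P$ and a group $\Gamma$ of automorphisms of its face poset, acting freely on the vertices, such that the order complex of $\partial Q$ is the quotient of that of $\partial P$ by $\Gamma$.

In particular $H_k(\partial Q;\QQ)=0$ for $0<k<c-1$.
\end{lemma}
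\begin{proof}
By duality every face of dimension at least two has connected boundary. So the graph of vertices and edges of every face, including $Q$, is connected. The $2$-faces are disks with two, three or four edges.

The boundary of a $3$-face is a closed orientable surface, divided into such polygons by a trivalent graph. Two polygons never share two edges at the same vertex. Take a polygon with the least number of sides and follow the edges leaving it. For a bigon these edges either coincide, or both neighbors are quadrilaterals and the surface closes up with a second bigon. For a triangle the three neighbors are all triangles or all quadrilaterals. If there are only quadrilaterals, the surface is a sphere by Euler's formula, and we get a cube. So every $3$-face has the combinatorial type of
$$\Sigma^3,\quad\Sigma^2\times\Delta^1,\quad\Delta^3,\quad\Delta^2\times\Delta^1\quad\text{or}\quad(\Delta^1)^3 .$$

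For two edges $e,e'$ at a vertex let $t(e,e')$ be the number of sides of the $2$-face they span. An edge $e$ from $v$ to $v'$ defines a bijection $\nabla_e$ from the edges at $v$ to those at $v'$. It fixes $e$ and sends $e'\neq e$ to the other edge at $v'$ of the $2$-face spanned by $e$ and $e'$. From the list we see that $\nabla_e$ preserves $t$. We also see that the condition ``$e=e'$ or $t(e,e')<4$'' is an equivalence relation, with $t$ constant on each class. Hence there are a model polytope $P$ and a $t$-preserving bijection from the edges at a vertex of $P$ to the edges at a vertex of $Q$.

Continue this bijection along edge paths of $P$, using $\nabla$ on both sides. The boundary of a $2$-face of $P$ goes to the boundary of a $2$-face of $Q$ with the same number of sides. After one turn we come back to the same bijection, because an edge transverse to a $2$-face is determined by the $3$-face they span together. The $2$-skeleton of $P$ is simply connected, so we obtain a covering of the graph of $Q$ by the graph of $P$ that commutes with $\nabla$.

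If two vertices of $P$ have the same image, the induced bijection between their edges continues in the same way to a deck transformation. So the covering is normal, and we let $\Gamma$ be its group. The graph of a face is obtained by transporting a set of edges along its own members. Therefore $\Gamma$ acts on the faces of $P$. A chain of faces of $Q$ is determined by a vertex of its smallest member and a chain of sets of edges there. So it lifts to $P$, uniquely up to $\Gamma$.

Finally, $\partial Q$ has the rational homology of its order complex $\sphere^{c-1}/\Gamma$, since the proper faces are rationally acyclic.
\end{proof}

\chapter{The distance functions to the facets}
In this chapter $\T$ acts isometrically on a closed $n$-manifold $M$ with
$$\diam M\leq1,\qquad\sec\geq-\epsilon,$$
where $\epsilon>0$ is sufficiently small in terms of $n$. We do not assume that the action is isotropy-maximal. Our aim is the following refinement of theorem \ref{handles}.

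\begin{proposition}\label{morse}
Let $M$ be orientable, let the action be rationally standard, and let $m\geq1$.
\begin{itemize}
\item[(a)] $H_k(Q;\QQ)=0$ for $k>c-m/2$.
\item[(b)] If the action is locally standard, then $Q$, with its corners smoothed, is a handlebody with handles of index at most $c-m/2$.
\item[(c)] If $m=c$ is even, then $H_{c/2}(Q;\QQ)\to H_{c/2}(Q,\partial Q;\QQ)$ is zero.
\end{itemize}
\end{proposition}

In section \ref{concavity} we establish the concavity and angle estimates. In section \ref{morsesection} we apply Morse theory to a weighted sum of logarithms of distance functions.

\section{Concavity and angles}\label{concavity}
Let $f_j=d(\cdot,M_j)\leq1$. For $x\notin M_j$ let $A_j(x)$ be the set of final velocities of the minimal unit speed geodesics from $M_j$ to $x$. This is a compact, $\T_x$-invariant set of horizontal unit vectors. The derivative of $f_j$ in a direction $w$ is $\min_{a\in A_j(x)}\langle a,w\rangle$.

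The first lemma is Perelman's concavity of the distance to the boundary \cite{Per}, which is the starting point of \cite{GS} and \cite{Spi}. We include a proof of the form we need.

\begin{lemma}\label{concave}
Let $\sigma$ be a horizontal unit speed geodesic that avoids $M_j$. Then $u=f_j\circ\sigma$ satisfies $u''\leq\epsilon u$, and hence $(\log u)''\leq\epsilon$, in the sense of distributions.
\end{lemma}
\begin{proof}
Let $V$ be the Killing field of $\mathsf S_j$. We only use that $\sigma$ is orthogonal to $V$. Let $x$ be a point of $\sigma$ with $V(x)\neq0$, and let $\gamma:[0,\ell]\to M$ be minimal from $M_j$ to $x$. Along $\gamma$ the field $V$ is a Jacobi field with $V(0)=0$, and it has no other zero. The unit field $E=V/|V|$ is smooth on $[0,\ell]$ with $E'(0)=0$. The vectors $E(0)$ and $\dot\gamma(0)$ span the normal space of $M_j$.

Let $W$ solve $W'=-\langle W,E'\rangle E$, where $W(\ell)$ is the component of $\dot\sigma$ orthogonal to $\dot\gamma$. Then $W$ has constant length and is orthogonal to $E$ and $\dot\gamma$, so $W(0)$ is tangent to $M_j$. For a function $\psi$ with $\psi(\ell)=0$, integration by parts gives the index form
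$$I(W+\psi V)=\int_0^\ell|W'|^2-\langle R(W,\dot\gamma)\dot\gamma,W\rangle+4\psi'\langle W',V\rangle+\psi'^2|V|^2 .$$
Choose $\psi'=-2\langle W',V\rangle/|V|^2$, which is smooth since $E'(0)=0$. Then
$$I(W+\psi V)=-\int_0^\ell\big(\langle R(W,\dot\gamma)\dot\gamma,W\rangle+3|W'|^2\big)\leq\epsilon\ell .$$
As $M_j$ is totally geodesic, the second variation formula yields $u''\leq\epsilon u$ at $x$ in the barrier sense.

The inequality extends across isolated zeros of $V\circ\sigma$, because $f_j$ is locally semiconcave away from $M_j$. If $V$ vanishes along $\sigma$, then $\sigma$ is a limit of geodesics orthogonal to $V$ along which $V$ does not vanish identically, and we pass to the limit.
\end{proof}

In nonnegative curvature the angles between boundary faces are used in \cite{Wor} and \cite{FG}. In the following version it is important that the error is proportional to both distances.

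\begin{lemma}\label{angle}
Let $j\neq k$ and $x\notin M_j\cup M_k$. Then for all $a\in A_j(x)$ and $b\in A_k(x)$
$$\langle a,b\rangle\leq\epsilon f_j(x)f_k(x).$$
\end{lemma}
\begin{proof}
Let $\sigma:[0,\ell]\to M$ be minimal from $M_k$ to $x$ with $\dot\sigma(\ell)=b$. We claim that $\sigma$ avoids $M_j$. The isotropy group of an interior point of $\sigma$ fixes $\sigma$, by minimality. So no interior point lies in $M_j$. If $\sigma(0)\in M_j$, then the normal plane of $M_k$ at $\sigma(0)$ is $\mathsf S_j$-invariant and different from that of $M_j$. It is therefore tangent to $M_j$, which again gives $x\in M_j$.

Extend $\sigma$ to $[-\ell,\ell]$. The involution in $\mathsf S_k$ reverses $\sigma$, so $\log f_j\circ\sigma$ is even. By lemma \ref{concave} its left derivative at $\ell$ is at most $\epsilon\ell$. This derivative equals $\max_{a\in A_j(x)}\langle a,b\rangle/f_j(x)$.
\end{proof}

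Applying lemma \ref{vectors} at a principal orbit, with $L=0$, we obtain

\begin{corollary}\label{facets}
$m\leq2c$.
\end{corollary}

The next lemma will exclude singularities in the interior of $Q$.

\begin{lemma}\label{disjoint}
A fixed point component $S$ of a circle in $\T$, of codimension $2s$, is disjoint from at most $s$ characteristic submanifolds.
\end{lemma}
\begin{proof}
Fix $x\in S$. Write $T_xM=T_xS\oplus\CC^s$, where the circle acts on $\CC^s$ with positive weights. Denote the component of a vector $a$ in $T_xS$ by $a^0$, and its component of weight $q$ by $a^q$.

Suppose that $S\cap M_j=\emptyset$. Along a horizontal geodesic of $S$ starting at $x$, the function $u=f_j\circ\sigma$ is positive for all times. By lemma \ref{concave}
$$u(t)\leq u(0)\cosh(\sqrt\epsilon\,t)+u'(0+)\sinh(\sqrt\epsilon\,t)/\sqrt\epsilon\qquad(t\geq0),$$
so $u'(0+)\geq-\sqrt\epsilon$. Hence $|a^0|\leq\sqrt\epsilon$ for all $a\in A_j(x)$.

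Let $M_k$ be a second characteristic submanifold disjoint from $S$, and let $a\in A_j(x)$ and $b\in A_k(x)$. The function
$$\phi(\theta)=\langle e^{i\theta}.a,b\rangle=\langle a^0,b^0\rangle+\sum_q\operatorname{Re}\big(e^{iq\theta}\langle a^q,b^q\rangle_\CC\big)$$
is at most $\epsilon$ by lemma \ref{angle}, and its mean is at least $-\epsilon$. So the mean of $|\phi|$ is at most $3\epsilon$, and $|\langle a^q,b^q\rangle_\CC|\leq6\epsilon$ for every $q$. Choose one vector from $A_j(x)$ for each $M_j$ disjoint from $S$. Their components in $\CC^s$ are then almost orthonormal for the Hermitian product, so there are at most $s$ of them.
\end{proof}

\section{The proof of proposition \ref{morse}}\label{morsesection}
Morse theory for functions that are convex in only some directions goes back to Sha \cite{Sha} and Wu \cite{Wu}. We work on the Riemannian orbifold $Q^\circ$ and regard $A_j(x)$ as a subset of the tangent space $\nu_x\cong\RR^c$ of a chart. Fix weights $1\leq\lambda_j\leq10^m$ and set
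$$h=\sum_j\lambda_j\log f_j,\qquad\beta=\epsilon\sum_j\lambda_j,\qquad Z=\{h\geq\max h-2\beta\}.$$
The superlevel sets of $h$ are compact. By corollary \ref{facets} we may assume that $\beta$ is as small as we wish.

\medskip
\textit{step 1. The set $Z$.} Any two points of $Q^\circ$ are joined by a minimal geodesic of length at most one. It stays in $Q^\circ$, since the isotropy group of an interior point fixes the whole geodesic. If $z$ is the midpoint of such a geodesic between $x,y\in Z$, lemma \ref{concave} gives
$$f_j(z)\geq\frac{f_j(x)+f_j(y)}{2\cosh(\sqrt\epsilon/2)}.$$
From $h(z)\leq\max h$ we conclude that
$$\sum_j\lambda_j\log\frac{f_j(x)+f_j(y)}{2\sqrt{f_j(x)f_j(y)}}\leq3\beta .$$
All terms are nonnegative. Hence
\begin{align}\label{constant}
f_j(x)\leq1.1\,f_j(y)\qquad\text{for all }x,y\in Z\text{ and all }j .
\end{align}

Call $x$ \textit{critical} if there are vectors $\bar a_j$ in the convex hulls of the sets $A_j(x)$ with
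\begin{align}\label{critical}
\sum_j\lambda_j\bar a_j/f_j(x)=0 .
\end{align}
At such a point all directional derivatives of $h$ are nonpositive. Since $h''\leq\beta$ along unit speed geodesics, it follows that $h(x)\geq\max h-\beta/2$.

At a noncritical point the vectors on the left of \eqref{critical} form a compact convex set not containing $0$. Its shortest element is invariant under the isotropy group and is a direction in which $h$ increases. Near $\partial Q$, any vector field that points inward at all facets increases $h$. With a partition of unity we obtain a smooth vector field $X$ on $\{h<\max h-\beta/2\}$ that increases $h$ at a locally uniform rate and defines a collar of $\partial Q$.

\medskip
\textit{step 2. Smoothing.} We use the convolution of Greene and Wu \cite{GrW}. Near a large compact subset of $Q^\circ$ put
$$h_\tau(x)=\int h(\exp_xv)\rho_\tau(|v|)\,dv,$$
where $\rho_\tau\geq0$ is a smooth kernel of mass one supported in $|v|\leq\tau$. This is independent of the chart. At a point $y$ where $f_j$ is differentiable, with gradient $a\in A_j(y)$, lemma \ref{concave} gives
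$$\log f_j(\exp_yw)\leq\log f_j(y)+\frac{\langle a,w\rangle}{f_j(y)}-\frac{\langle a,w\rangle^2}{2f_j(y)^2}+\frac\epsilon2|w|^2+O(|w|^3),$$
locally uniformly in $y$.

Let $\sigma$ be a geodesic through $x$ and let $v(s)$ be parallel along it, with $|v|\leq\tau$. The velocity and the acceleration of $s\mapsto\exp_{\sigma(s)}v(s)$ differ from those of $\sigma$ by $O(\tau)$. Insert these curves into the last inequality and integrate over $v$. As $\tau\to0$ we find, uniformly on compact sets,
\begin{align}
\nabla h_\tau(x)&=\sum_j\frac{\lambda_j}{f_j(x)}\int a\,d\mu_j(a)+o(1),\label{grad}\\
\nabla^2h_\tau(w,w)&\leq-\sum_j\frac{\lambda_j}{f_j(x)^2}\int\langle a,w\rangle^2d\mu_j(a)+(\beta+o(1))|w|^2 .\label{hess}
\end{align}
Here $\mu_j$ is the distribution of the vectors $\nabla f_j(\exp_xv)$, translated parallel to $x$. By Wasserman's density theorem \cite{Was}, a perturbation of size $o(1)$ in $C^2$ makes all critical orbits of $h_\tau$ nondegenerate.

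Let $Z_\tau=\{h_\tau\geq\max h-\beta\}$. For small $\tau$ this set lies in $Z$, and by \eqref{grad} the field $X$ increases $h_\tau$ near its boundary. The flow of $X$ shows that $Q$ is the union of $Z_\tau$ and a collar. Further, $Z_\tau$ is built up along the Morse function $-h_\tau$. A critical point of index $k$ with isotropy group $A$ contributes a cell $D^k/A$, whose rational homology relative to its boundary is concentrated in degree $k$. In the locally standard case it contributes a $k$-handle.

\medskip
\textit{step 3. The index.} Suppose that for a sequence $\tau\to0$ the function $-h_\tau$ has a critical point of index $k$ in $Z_\tau$. Pass to a limit in \eqref{grad} and \eqref{hess}. We obtain a point $x\in Z$, probability measures $\mu_j$ on $A_j(x)$ whose barycenters satisfy \eqref{critical}, and a $k$-dimensional subspace $L$ with
$$\sum_j\frac{\lambda_j}{f_j(x)^2}\int\langle a,w\rangle^2d\mu_j(a)\leq\beta|w|^2\qquad\text{for }w\in L .$$
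We have $\lambda_j/f_j^2\geq1$. So by lemma \ref{angle} the assumptions of lemma \ref{vectors} hold, and $k\leq c-m/2$. This proves (a) and (b).

\medskip
\textit{step 4. The middle dimension.} Let $m=c$ be even and $H_{c/2}(Q;\QQ)\neq0$. Then for every choice of weights, step 3 produces a point $x\in Z$ with $\dim L=c/2$. This is the case of equality in lemma \ref{vectors}, so $\langle\bar a_1,\bar a_k\rangle\leq-0.9$ for some $k\neq1$. Take the inner product of \eqref{critical} with $\bar a_1$ and estimate the remaining terms by lemma \ref{angle}. This gives
$$0.9\,\frac{\lambda_k}{f_k(x)}\leq\frac{\lambda_1}{f_1(x)}+\beta f_1(x)\leq(1+\beta)\frac{\lambda_1}{f_1(x)} .$$
The same holds with $1$ and $k$ exchanged. Together with \eqref{constant} we obtain
$$\frac12\,\frac{\lambda_1}{\lambda_k}\leq\frac{f_1}{f_k}\leq2\,\frac{\lambda_1}{\lambda_k}\qquad\text{on }Z .$$

Now use the $m$ weight vectors $(10^i,1,\dots,1)$, $1\leq i\leq m$. Two of them lead to the same $k\in\{2,\dots,m\}$, and the corresponding sets $Z$ are disjoint. By step 2 each of these sets carries all the homology of $Q$. So the intersection form on $H_{c/2}(Q;\QQ)$ vanishes, which by Lefschetz duality is (c).\hfill$\square$

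\medskip
Theorem \ref{handles} follows from part (b) and corollary \ref{facets}.

\chapter{Isotropy-maximal actions in almost nonnegative curvature}
We first determine the rational homology of the faces of $Q$, with no assumption on the fundamental group, so that we can argue by induction. Simple connectivity then removes the finite isotropy groups, and this allows us to pass to integer coefficients.

\section{The rational homology of the orbit space}
\begin{proposition}\label{rational}
For every $n$ there is $\epsilon>0$ with the following property. Let $M$ be a closed, orientable manifold of dimension at most $n$ that satisfies \eqref{ansc} and carries an isometric, isotropy-maximal torus action. Then the action is rationally standard, and every face of $Q$ contains a vertex and is rationally acyclic.
\end{proposition}
\begin{proof}
We use induction on the dimension. The case $c=0$ is trivial, so let $c\geq1$. Call a characteristic submanifold \textit{good} if it contains a minimal orbit, and let $B$ be the union of the good ones. There are at least $c$ of them.

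By lemma \ref{diameter} the induction hypothesis applies to each good $M_j$. Passing from $M_j$ to $M$ raises both $r$ and $s$ in \eqref{count} by one, so the action on $M$ is rationally standard along $B$. If $M_k$ meets a good $M_j\neq M_k$, then each component of $M_j\cap M_k$ is a characteristic submanifold of $M_j$. It contains a minimal orbit by induction, so $M_k$ is good. Consequently all points close to $B$ with infinite isotropy group lie in $B$.

Let $S$ be a fixed point component of a circle that is not contained in $B$. The set $S\cap B$ is open and closed in $S$, hence empty. By lemma \ref{disjoint} the codimension of $S$ is at least $2c$. Then \eqref{count} shows that $S$ contains a minimal orbit, which lies in $B$. This is a contradiction. So every point with infinite isotropy group lies in $B$. It follows that the action is rationally standard, that all $M_j$ are good, and that all proper faces have the stated properties. It remains to show that $Q$ is rationally acyclic.

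For $c=1$ the orientable orbifold $Q$ is an interval. Let $c\geq2$ and use rational coefficients. Each component of $\partial Q$ contains a vertex and hence at least $c$ facets. If there were two components, then $m\geq2c$. Proposition \ref{morse} would give $H_1(Q,\partial Q)\cong H^{c-1}(Q)=0$, which is absurd. Thus $\partial Q$ is connected.

By lemma \ref{diameter} and corollary \ref{facets}, every $2$-face has at most four edges. For $c\geq3$ we can therefore apply lemma \ref{develop}, and for $c=2$ the boundary is a circle that bounds. In both cases
\begin{align}\label{zero}
H_k(\partial Q)\to H_k(Q)\quad\text{is zero for all }k>0 .
\end{align}
Since $m\geq c$, proposition \ref{morse} gives $H_k(Q)=0$ for $k>c/2$. For $0<k<c/2$ we get $H_k(Q,\partial Q)\cong H^{c-k}(Q)=0$, and so $H_k(Q)=0$ by \eqref{zero}. In degree $k=c/2$ the group $H_k(Q)$ vanishes if $m>c$. If $m=c$, it is the image of $H_k(\partial Q)$ by part (c) of proposition \ref{morse}, and it vanishes by \eqref{zero}.
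\end{proof}

\section{The proof of theorem \ref{main}}
Let $M$ be as in theorem \ref{main}. We choose $\epsilon(n)$ so small that the previous results apply to all $M_F$ and to their coverings of degree at most $2^n$. This is possible by lemma \ref{diameter}, because a covering of degree $k$ increases the diameter at most by the factor $2k$.

\begin{lemma}\label{standard}
The action is locally standard.
\end{lemma}
\begin{proof}
Regard a character $\alpha$ of $\T$ as a class in the equivariant cohomology $H^2_\T(M;\ZZ)$. By proposition \ref{rational},
$$H^2_\T(M^\circ;\QQ)=H^2(Q^\circ;\QQ)=0 .$$
The group $H^2_\T(M,M^\circ;\QQ)$ is spanned by the Thom classes $\tau_j$ of the $M_j$. So rationally $\alpha=\sum q_j\tau_j$. Restrict this equation to a principal orbit of $M_j$, whose isotropy group is $\mathsf S_j$. It shows that $q_j$ is the weight of $\alpha$ on $\mathsf S_j$, and hence an integer.

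Thus $\alpha-\sum q_j\tau_j$ is a torsion element of $H^2_\T(M;\ZZ)$. This group is torsion free, since the Borel construction of $M$ is simply connected. Hence $\alpha$ restricts to zero in $H^2_\T(M^\circ;\ZZ)$, and so it is trivial on the isotropy group of every point of $M^\circ$. As $\alpha$ was arbitrary, $\T$ acts freely on $M^\circ$. At any point of $M$, the finite group $A$ of section \ref{basics} fixes nearby points of $M^\circ$. It is therefore trivial.
\end{proof}

So the faces of $Q$ are orientable manifolds with corners.

\begin{lemma}\label{faces}
Every face $F$ of $Q$ is contractible and has the face poset of a model polytope.
\end{lemma}
\begin{proof}
We use induction on $d=\dim F$. For $d\leq2$ the face is a point, an interval, or a disk with two, three or four edges. Let $d\geq3$, and let $m_F\geq d$ be the number of facets of $F$. Apply lemma \ref{develop} to $M_F$ to obtain $P$ and $\Gamma$. We have to show that $\Gamma$ is trivial and that $F$ is contractible.

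Let $\tilde E$ be a proper face of $P$ and $E$ the corresponding face of $F$. Both have the face poset of a model polytope, with the same function $t$ at a vertex, so they have the same number of vertices. The stabilizer of $\tilde E$ acts freely on the vertices of $\tilde E$, and the quotient is the vertex set of $E$. So this stabilizer is trivial, and $\Gamma$ acts freely on the order complex of $\partial P$. Since the proper faces of $F$ are contractible,
$$\partial F\simeq\sphere^{d-1}/\Gamma,\qquad\pi_1(\partial F)\cong\Gamma,\qquad|\Gamma|\leq2^d .$$

By proposition \ref{morse}(b), $F$ has handles of index at most $d/2$. Dually, it is obtained from a collar of $\partial F$ by attaching handles of index at least $m_F/2>1$. So $\pi_1(F)$ is a quotient of $\Gamma$. Pull back $M_F\to F$ to the universal covering $\tilde F$. This yields an isotropy-maximal action on a covering of $M_F$ of degree at most $2^d$, with orbit space $\tilde F$. By proposition \ref{rational} both $F$ and $\tilde F$ have Euler characteristic one. Hence $F$ is simply connected. Moreover $H_k(F;\ZZ)=0$ for all $k\geq d/2$: there are no handles above the degree $d/2$, and the homology in that degree is free and rationally trivial.

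\textit{case 1.} Let $d\geq5$. The dual handles have index at least three, so $\Gamma\cong\pi_1(F)$ is trivial and $\partial F\simeq\sphere^{d-1}$. For $0<k<d/2$ we have $H_k(F,\partial F;\ZZ)\cong H^{d-k}(F;\ZZ)=0$, and hence $H_k(F;\ZZ)=0$. So $F$ is contractible.

\textit{case 2.} Let $d\leq4$. Then $F$ is simply connected and has no homology in degrees $\geq2$, so it is contractible. Its boundary is a homology sphere. Thus $\Gamma$ is perfect of order at most $16$, and therefore trivial.
\end{proof}

Now we give the \textit{proof of theorem \ref{main}}. Let $P=\prod\Delta^{c_i}\times\prod\Sigma^{d_i}$ be the model polytope with the face poset of $Q$. A compact contractible manifold bounded by a sphere is homeomorphic to a disk, by the topological Poincar\'e conjecture. Extending radially over the faces, in order of increasing dimension, we obtain a face preserving homeomorphism $Q\to P$.

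Replace each $M_j$ by its normal circle bundle. By lemma \ref{standard} the result is a principal $\T$-bundle over $Q$, which is trivial since $Q$ is contractible. Hence $M$ is equivariantly homeomorphic to $(P\times\T)/\!\sim$, where over each point of $P$ we divide by the product of the circles $\mathsf S_j$ belonging to the facets through that point.

The same construction with the coordinate circles of $\T^m$ gives
$$\mathcal Z=(P\times\T^m)/\!\sim\;=\prod\sphere^{2c_i+1}\times\prod\sphere^{2d_i}$$
with its standard action. Let $\T^m\to\T$ map the $j$-th circle isomorphically to $\mathsf S_j$. The group $\pi_1(M)$ is the cokernel of the induced map on fundamental groups. Since it is trivial, $\T^m\to\T$ is surjective with connected kernel $\mathsf K$. By local standardness $\T^m\to\T$ is injective on every isotropy group of $\mathcal Z$. So $\mathsf K$ acts freely, and $M$ is equivariantly homeomorphic to $\mathcal Z/\mathsf K$.\hfill$\square$

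\section{Applications to rational ellipticity and symmetry rank}
The homotopy sequence of $\mathsf K\to\mathcal Z\to M$ gives the corollary stated in the introduction, in a more general form.

\begin{corollary}\label{elliptic}
A manifold as in theorem \ref{main} is rationally elliptic.
\end{corollary}

To pass to diffeomorphisms we use \cite[Theorem C]{DES}. It concerns a closed, rationally elliptic manifold with a smooth, effective, locally standard and isotropy-maximal torus action. If all four dimensional faces of the orbit space are diffeomorphic to disks after smoothing the corners, then the manifold is equivariantly diffeomorphic to the quotient of a product of spheres by a free linear torus action.

\begin{corollary}\label{smooth}
In the situation of theorem \ref{main}, assume that no four dimensional face of $M/\T$ has exactly four facets. Then $M$ is equivariantly diffeomorphic to the quotient of a product of spheres by a free linear torus action. In particular, it admits an invariant metric of nonnegative curvature.
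\end{corollary}
\begin{proof}
By theorem \ref{handles}, a four dimensional face with at least five facets has only handles of index zero and one. Being contractible, it is a standard disk. The last claim follows from the O'Neill formula.
\end{proof}

The excluded faces are those of type $\Sigma^4$ and $\Sigma^2\times\Sigma^2$. They never occur if $M/\T$ has the face poset of a convex polytope. Thus a quasitoric manifold has invariant metrics of almost nonnegative curvature if and only if it has an invariant metric of nonnegative curvature, and its polytope is then a product of simplices.

Finally we extend the maximal symmetry rank theorem of Escher and Searle for isotropy-maximal actions \cite{ES} to almost nonnegative curvature.

\begin{corollary}\label{rank}
In the situation of theorem \ref{main} we have $\dim\T\leq2n/3$. If $\dim\T=\lfloor2n/3\rfloor$, then $M$ is equivariantly diffeomorphic to the quotient of a product of spheres by a free linear torus action.
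\end{corollary}
\begin{proof}
Let $k=\dim\T$. Since $\T^m\to\T$ is onto, $k\leq m\leq2c=2(n-k)$. If $k=\lfloor2n/3\rfloor$, then $k\geq2c-2$, and so
$$\sum(c_i-1)+\sum d_i=2c-m\leq2 .$$
A face of type $\Sigma^4$ or $\Sigma^2\times\Sigma^2$ would require $\sum d_i\geq4$. Hence corollary \ref{smooth} applies.
\end{proof}

\begin{remark}
For a four dimensional face with four facets our estimate allows $2$-handles, and we do not show that such a face is a standard smooth disk. This is the only reason why theorem \ref{main} is stated up to homeomorphism.
\end{remark}

\begin{thebibliography}{GWY19}
\bibitem[Bar26]{Bar} S. Bartel, \textit{Maximal symmetry rank and almost non-negative curvature in low dimensions}, arXiv:2609.19110.
\bibitem[DES]{DES} Z. Dong, C. Escher and C. Searle, \textit{Almost isotropy-maximal manifolds of non-negative curvature}, arXiv:1811.01493.
\bibitem[ES21]{ES} C. Escher and C. Searle, \textit{Torus actions, maximality, and non-negative curvature}, J. reine angew. Math. 780 (2021); arXiv:1506.08685.
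\bibitem[FG16]{FG} F. Fang and K. Grove, \textit{Reflection groups in non-negative curvature}, J. Differential Geom. 102 (2016).
\bibitem[Fuj18]{Fuj} T. Fujioka, \textit{Uniform boundedness on extremal subsets in Alexandrov spaces}, preprint, 2018.
\bibitem[GW22]{GoW} O. Goertsches and M. Wiemeler, \textit{Non-negatively curved GKM orbifolds}, Math. Z. 300 (2022).
\bibitem[GW76]{GrW} R. E. Greene and H. Wu, \textit{$C^\infty$ convex functions and manifolds of positive curvature}, Acta Math. 137 (1976).
\bibitem[Gro81]{Gro} M. Gromov, \textit{Curvature, diameter and Betti numbers}, Comment. Math. Helv. 56 (1981).
\bibitem[GS94]{GS} K. Grove and C. Searle, \textit{Positively curved manifolds with maximal symmetry-rank}, J. Pure Appl. Algebra 91 (1994).
\bibitem[GWY19]{GWY} K. Grove, B. Wilking and J. Yeager, \textit{Almost non-negative curvature and rational ellipticity in cohomogeneity two}, Ann. Inst. Fourier 69 (2019).
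\bibitem[HS20]{HS} J. Harvey and C. Searle, \textit{Almost non-negatively curved 4-manifolds with torus symmetry}, Proc. Amer. Math. Soc. 148 (2020).
\bibitem[Per91]{Per} G. Perelman, \textit{Alexandrov spaces with curvatures bounded from below II}, preprint, 1991.
\bibitem[Sha86]{Sha} J.-P. Sha, \textit{$p$-convex Riemannian manifolds}, Invent. Math. 83 (1986).
\bibitem[Spi14]{Spi} W. Spindeler, \textit{$\mathsf S^1$-actions on 4-manifolds and fixed point homogeneous manifolds of nonnegative curvature}, thesis, M\"unster, 2014; arXiv:1510.01548.
\bibitem[Was69]{Was} A. G. Wasserman, \textit{Equivariant differential topology}, Topology 8 (1969).
\bibitem[Wie15]{Wie15} M. Wiemeler, \textit{Torus manifolds and non-negative curvature}, J. Lond. Math. Soc. 91 (2015).
\bibitem[Wie26]{Wie26} M. Wiemeler, \textit{Torus actions, almost non-negative curvature and fundamental groups}, arXiv:2608.27249.
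\bibitem[W\"or12]{Wor} A. W\"orner, \textit{A splitting theorem for nonnegatively curved Alexandrov spaces}, Geom. Topol. 16 (2012).
\bibitem[Wu87]{Wu} H. Wu, \textit{Manifolds of partially positive curvature}, Indiana Univ. Math. J. 36 (1987).
\end{thebibliography}
\end{document}
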